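# Admissibility is undecidable in the basic substructural logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that admissibility of inference rules is $\Pi^0_1$-complete in the full Lambek calculus FL, in its extensions FL$_e$, FL$_w$, FL$_{ew}$ and FL$_{ec}$, and in multiplicative-additive linear and affine logic. Hence intuitionistic logic is the only extension of FL by exchange, contraction and weakening whose admissible rules are decidable. We also prove that unification is undecidable in FL, FL$_e$ and FL$_{ec}$. The substitutions that refute our rules on the interval from FL to distributive FL$_e$ come from extending Jeřábek's construction of conservative translations to cyclic systems of constraints.

## 1. Introduction

A rule is *admissible* in a logic if every substitution that turns its premises into theorems also turns its conclusion into a theorem. A formula is *unifiable* if some substitution turns it into a theorem. Friedman [7, Problem 40] asked whether admissibility is decidable in intuitionistic logic. We settle the same question for the basic substructural logics FL$_S$, where $S\subseteq\{e,c,w\}$ selects among exchange, contraction and weakening.

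### Previous results

Rybakov [20] proved decidability for intuitionistic logic, which is FL$_{cw}$ = FL$_{ecw}$. Jeřábek [11] proved decidability, and then PSPACE-completeness, for Łukasiewicz logic. Other positive results concern finitely generated quasivarieties [15] and structurally complete logics and fragments [6, 17].

Chagrov [4] constructed a decidable modal logic with undecidable admissibility. Wolter and Zakharyaschev [21] proved that unification and admissibility are undecidable in K with the universal modality. Pawlowski [18] recently proved this for K itself.

In FL$_c$ theoremhood is already undecidable, by Chvalovský and Horčík [5]. The five remaining logics FL, FL$_e$, FL$_w$, FL$_{ew}$ and FL$_{ec}$ have decidable theoremhood. To my knowledge, decidability of admissibility was open for all five.

Derivability from premises is undecidable in FL and FL$_e$ [9, 14]. This does not settle admissibility, since an underivable rule may be admissible. In the other three logics derivability is decidable [2, 9, 13].

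### New results

MALL denotes classical multiplicative-additive linear logic, and affine MALL adds weakening. A prefix D adds lattice distributivity.

**Theorem 1.** Admissibility is $\Pi^0_1$-complete in FL, FL$_e$, FL$_w$, FL$_{ew}$, FL$_{ec}$, MALL and affine MALL. It is undecidable in every logic between FL and DFL$_e$, and in every logic between FL$_{ec}$ and DFL$_{ec}$.

**Theorem 2.** Unifiability, without parameters, is $\Sigma^0_1$-complete in FL, FL$_e$ and FL$_{ec}$.

**Corollary 3.**

1. Admissibility in FL$_S$ is decidable if and only if $\{c,w\}\subseteq S$.
2. None of the seven logics listed in Theorem 1 has a recursively enumerable basis of admissible rules.
3. The free residuated lattice on countably many generators has an undecidable quasi-equational theory. So do its commutative, integral, and commutative integral counterparts.

### Method

To refute a rule, one must translate its premises into theorems while remaining conservative at its conclusion. Jeřábek [12] constructs conservative translations by placing each new formula between two bounds. The lower bound $\gamma$ is the join of everything forced to lie below it. The upper bound $\delta$ is a meet of residuals of earlier formulas. In FL, a conjunct $q\backslash q$ supplies the weakening that is needed. Conservativity is then checked in a single valuation.

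His constraints come from a Tarskian consequence relation and are met in one pass. Ours are cyclic and resource-sensitive. Section 3 iterates his upper bound along a computation. Sections 5 and 6 translate finite tilings by joins and meets that resemble his bounds. For the converse, a descent lemma recovers a tiling from an arbitrary refuting substitution. Contraction needs a further idea, taken from [21, 18].

## 2. Conventions

We follow [9]. An FL-algebra is a lattice with a monoid operation, residuals satisfying
$$xy\le z\iff y\le x\backslash z\iff x\le z/y,$$
and an arbitrary constant $0$. Under exchange we write $\to$ for both residuals. Weakening means both left and right weakening. Logics are axiomatic extensions of FL.

For formulas, $P\le Q$ means that $P\Rightarrow Q$ is provable, and $P=Q$ means provable equivalence. In a rule, $P\le Q$ stands for the formula $P\backslash Q$, and an equation stands for two inequalities. Finitely many premises can be combined by $\wedge$.

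We use the standard sequent calculi [9, 14], with multisets in place of sequences under exchange. The contraction-free calculi have cut elimination, and identity axioms can be restricted to atoms. The *size* of a sequent is its number of occurrences of variables, constants and connectives. In every rule of these cut-free calculi, each premise is smaller than the conclusion.

## 3. Logics between FL and DFL$_e$

Consider deterministic two-counter machines started in the configuration $(q_0,0,0)$. There are two halting states, acc and rej. Every other state carries one instruction, of one of two kinds:

- *increment* a counter and go to $r$;
- *test* a counter: if it is positive, decrement it and go to $r$, and otherwise go to $s$.

The accepting and the rejecting machines form an effectively inseparable pair [16, 19].

Given a machine, use variables $a,b,y,z$ and $x_q$, where $q$ ranges over the states and two extra indices $A,B$. Define terms $D_q$ as follows. The zero test by branching is due to [14].

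| $q$ | $D_q$ |
|---|---|
| increments the first counter | $ax_r$ |
| increments the second counter | $x_rb$ |
| tests the first counter | $(a\backslash x_r)\wedge(x_s\vee x_A)$ |
| tests the second counter | $(x_r/b)\wedge(x_s\vee x_B)$ |
| $A$ | $y\wedge(x_A/b)$ |
| $B$ | $y\wedge(a\backslash x_B)$ |
| acc | $z$ |
| rej | $z\backslash z$ |

The rule has conclusion $x_{q_0}\le y$ and premises
$$az\le z,\qquad zb\le z,\qquad z\le y,\qquad x_q\le z\vee D_q\quad\text{for all }q.$$

**Proposition 4.** Let FL $\subseteq L\subseteq$ DFL$_e$. If the machine accepts, the rule is admissible in $L$. If it rejects, the rule is not admissible in $L$.

*Proof.* Suppose the machine accepts, and the premises hold in an FL-algebra. Then $a^izb^j\le y$ for all $i,j$. Induction gives $x_Ab^j\le y$ and $a^ix_B\le y$.

Backward induction along the run now gives $a^ix_qb^j\le y$ for each of its configurations $(q,i,j)$. The accepting state and increments are immediate. At a test of the first counter, use $ax_q\le z\vee x_r$ if $i>0$, and $x_q\le z\vee x_s\vee x_A$ if $i=0$. The second counter is symmetric. Thus $x_{q_0}\le y$, and the rule is derivable.

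Suppose the machine rejects. Substitute
$$a\mapsto a\wedge(z/z),\qquad b\mapsto b\wedge(z\backslash z),\qquad y\mapsto y\vee z.$$
This makes the first three premises provable. Let $D'_q$ be the resulting instance of $D_q$, and put
$$\beta_q^0=z,\qquad \beta_q^{n+1}=z\vee D'_q(\vec\beta^{\,n}).$$
Each $D'_q$ is monotone in $\vec x$, so $\beta^n_q\le\beta^{n+1}_q$ by induction. Hence, for every $n$, the further substitution $x_q\mapsto\beta_q^n$ makes all premises provable in FL.

It remains to refute the conclusion for some $n$. Let $W=\{u,\bar u:u\in\mathbb N^2\}$. Give it the partial commutative operation
$$u\cdot v=u+v,\qquad u\cdot\bar v=\overline{v-u}\quad\text{if }u\le v\text{ coordinatewise},$$
with all other products undefined. This is a partial monoid, so its powerset is a distributive commutative FL-algebra, with any choice of $0$. Evaluate
$$a=\{(1,0)\},\quad b=\{(0,1)\},\quad z=\varnothing,\quad y=W\setminus\{\overline{(0,0)}\}.$$
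Since $z\backslash z=W$, the substitution does not change the values of $a,b,y$.

If $i>0$, induction on $j$ gives $\overline{(i,j)}\in\beta_A^{j+1}$. In the base case, $\overline{(i,0)}$ belongs to every set $X/b$. Similarly, $\overline{(i,j)}\in\beta_B^{i+1}$ if $j>0$.

We claim that for each configuration $(q,i,j)$ of the run, $\overline{(i,j)}\in\beta_q^n$ for all large $n$. Again use backward induction.

- At rej, we have $\beta_q^1=W$.
- At an increment of the first counter, use $\overline{(i,j)}=(1,0)\cdot\overline{(i+1,j)}$.
- At a test with $i>0$, the point eventually lies in $a\backslash\beta_r^n$ and in $\beta_A^n$.
- At a test with $i=0$, it lies in every set $a\backslash X$, and eventually in $\beta_s^n$.

The second counter is symmetric. So $\overline{(0,0)}\in\beta_{q_0}^n\setminus y$ for some $n$, and this instance of the conclusion is not a theorem of DFL$_e$. ∎

This argument cannot work for FL$_w$ or FL$_{ew}$, because there the derivable rules form a decidable set. We need rules that are admissible without being derivable.

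## 4. Translation and descent

In this section the logic is FL$_e$, FL$_w$ or FL$_{ew}$. Under exchange, words are commutative monomials.

### Translating a finite word

Let $\Sigma$ be a set of variables with $2\le|\Sigma|<\infty$, and let $g$ be a word of length $N\ge1$ over $\Sigma$. Put
$$h=\bigvee\Sigma,\qquad z_g=\bigvee\{u:\ |u|=N,\ u\ne g\}.$$
In the noncommutative case, number the positions of $g$ from $0$. For nonempty $K\subseteq\{0,\dots,N-d\}$, put
$$\delta_d(K)=\bigwedge_{k\in K}h^k\backslash z_g/h^{N-d-k}.$$
Joins of words and these meets of residuals play the roles of Jeřábek's $\gamma$ and $\delta$.

**Lemma 5.** We have $g\not\le z_g$. In FL$_w$, if $U$ is a nonempty set of words of length $d$, then
$$\bigvee U\le\delta_d(K)\iff\text{no word of }U\text{ occurs in }g\text{ starting at a position in }K.$$
Moreover, $h^i\backslash\delta_d(K)/h^j=\delta_{d-i-j}(K+i)$ for $i+j<d$.

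*Proof.* By inspection of cut-free proofs, a sequence of variables proves a join of words only if deleting zero or more of its letters gives one of those words. Hence $g\not\le z_g$.

By residuation, the displayed inequality says that $h^k(\bigvee U)h^{N-d-k}\le z_g$ for all $k\in K$. The left side expands to a join of words of length $N$. It lies below $z_g$ exactly when $g$ is not among them. The last identity follows from the residuation laws. ∎

### Minimal counterexamples

Fix formulas with $G\not\le Z$. A *context* $C$ is a sequent with one hole in its antecedent. Call a sequent *good* if it has the form $C[S]$, where $S\Rightarrow G$ and $C[Z]$ are provable.

The sequent $G\Rightarrow Z$ is good and unprovable. Fix a good unprovable sequent $s$ of least size.

If $s=C[S]$, call this occurrence of $S$ a *segment*. Under exchange, it can be any submultiset of the antecedent.

- $S$ has *type* $P$ if $S\Rightarrow P$ is provable, and $C[S']$ is good whenever $S'\Rightarrow P$ is provable.
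- $S$ has *cotype* $P$ if $C[P]$ is provable, and $C'[S]$ is good whenever $C'[P]$ is provable.

Both notions are invariant under provable equivalence of $P$.

**Lemma 6 (descent).** Let $S$ be a segment of $s$.

(a) If $S$ has type $P\vee Q$, it has type $P$ or type $Q$.

(b) If $S$ has type $PQ$, then $S=S_1S_2$, where $S_1$ has type $P$ and $S_2$ has type $Q$.

(c) If $S$ has cotype $P\wedge Q$, it has cotype $P$ or cotype $Q$.

(d) If $S$ has cotype $Q/P$, then $s=C_1[SS_1]$, where $S_1$ has type $P$ and $C_1[Q]$ is provable. The symmetric statement holds for $P\backslash Q$.

(e) With weakening, if $S$ has type $P$, then no proper subsequence of $S$ proves $P$.

*Proof.* For (a) and (b), let $R$ be the given type, and consider the last rule of a cut-free proof of $S\Rightarrow R$. It is not an axiom. It is not right weakening, since a proof of $S\Rightarrow{}$ would give $s$ by weakening.

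Suppose it is a left rule, possibly left weakening. Let $S_i\Rightarrow R$ be the premises that inherit the succedent. The same rule derives $C[S]$ from the sequents $C[S_i]$, together with the unchanged minor premise in the case of a residual. So some $C[S_i]$ is unprovable. It is good and smaller than $s$, a contradiction.

The last rule is therefore a right rule for $R$, which gives the required provable sequents. The second condition in the definition of type is inherited. For example, in (b), if $S'_1\Rightarrow P$ is provable, then so is $S'_1S_2\Rightarrow PQ$, and hence $C[S'_1S_2]$ is good.

For (c) and (d), let $R$ be the given cotype, and consider the last rule of a cut-free proof of $C[R]$. It is not an axiom. It does not introduce the displayed $R$ by weakening, since then $s$ would be provable.

If $R$ is a side formula, replacing it by $S$ gives an instance of the same rule with conclusion $s$. Some premise must become unprovable. That premise is $C'[S]$ for a context with $C'[R]$ provable. It is good and smaller than $s$, a contradiction.

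So the last rule is a left rule for $R$, which gives the required provable sequents. The second conditions are again inherited. In (c), provability of $C'[P]$ implies that of $C'[P\wedge Q]$. In (d), provability of $S'_1\Rightarrow P$ implies that of $C_1[Q/P,S'_1]$, so $C_1[SS'_1]$ is good.

For (e), a proper subsequence $S'$ proving $P$ would give a smaller good unprovable sequent $C[S']$. ∎

**The classical calculi.** The statement $g\not\le z_g$ and parts (a) and (b) also hold in MALL and affine MALL. Use the one-sided calculus with all formulas on the left and negation pushed to atoms. Read $S\Rightarrow R$ as $S,\neg R\Rightarrow{}$. The proof of $g\not\le z_g$ is unchanged.

For (a) and (b), if $\neg R$ is a side formula of the last rule, replace it by the rest of $s$. This either proves $s$ or gives a smaller good unprovable sequent. Introducing $\neg R$ by weakening would also prove $s$. So the last rule decomposes $\neg R$, as required. Section 5 uses only these facts.

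## 5. FL$_e$, FL$_{ew}$, MALL and affine MALL

It is $\Sigma^0_1$-complete whether a finite set of Wang tiles tiles some torus [10]. Tilings have also been used to prove undecidability of theoremhood in distributive substructural logics [8].

Fix a nonempty tile set. Below, $t$ ranges over tiles, $c$ over edge colours, and $k,l$ over $\mathbb Z/2$. The variables are $z$, $A_k$, $E_k$, $B_l$, $F_l$, $T_{klt}$, $H_{klc}$ and $V_{klc}$. The premises are
$$A_kE_0=A_kE_1,\qquad B_lF_0=B_lF_1,\tag{1}$$
$$A_kB_l=\bigvee_tT_{klt},\qquad E_kB_{l+1}F_l=\bigvee_cH_{klc},\qquad A_{k+1}E_kF_l=\bigvee_cV_{klc},\tag{2}$$
$$\begin{aligned}
T_{klt}A_{k+1}H_{klc}&\le z&&\text{if }c\ne\operatorname{east}(t),\\
T_{k+1,l,t}A_kH_{klc}&\le z&&\text{if }c\ne\operatorname{west}(t),\\
T_{klt}B_{l+1}V_{klc}&\le z&&\text{if }c\ne\operatorname{north}(t),\\
T_{k,l+1,t}B_lV_{klc}&\le z&&\text{if }c\ne\operatorname{south}(t).
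\end{aligned}\tag{3}$$
The conclusion is $G\le z$, where $G=A_0A_1E_0B_0B_1F_0$.

**Proposition 7.** In each of the four logics, this rule is not admissible if and only if the tiles tile a torus.

*Proof. From a tiling to a substitution.* Let $\tau$ tile $(\mathbb Z/n)^2$. By repeating periods, we may assume that $n$ is even and $n\ge6$. Put
$$\Sigma=\{p_i,q_i:i\in\mathbb Z/n\}\cup\{*\},\qquad g=\prod_ip_iq_i,\qquad z=z_g.$$
Call a monomial *junk* if it does not divide $g$. Let $\epsilon_i$ be the product of all $p_r$ except $p_i$ and $p_{i+1}$. All congruences below are modulo $2$.

Let $A_k$ be the join of $*$ and the $p_i$ with $i\equiv k$. Let $E_k$ be the join of the $\epsilon_i$ with $i\equiv k$ and all junk monomials of degree $n-2$. Define $B_l,F_l$ in the same way from the $q_j$.

To verify (1), consider a monomial $\alpha\epsilon$ in the expansion of $A_kE_m$. We show that it occurs in $A_kE_{m+1}$.

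- If $\epsilon$ is junk, this is immediate.
- Suppose $\epsilon=\epsilon_i$ and $\alpha\epsilon$ is junk. As $n\ge6$, some $p_r\ne\alpha$ with $r\equiv k$ divides $\epsilon$. Then $\alpha\epsilon$ is $p_r$ times a junk monomial.
- Otherwise the monomial is $p_i\epsilon_i=p_{i+2}\epsilon_{i+1}$ or $p_{i+1}\epsilon_i=p_{i-1}\epsilon_{i-1}$.

The argument for $B_l,F_l$ is the same.

The non-junk monomials of the three products in (2) are, respectively,
$$p_iq_j,\qquad \frac{g}{p_ip_{i+1}q_j},\qquad \frac{g}{p_iq_jq_{j+1}}\qquad(i\equiv k,\ j\equiv l).$$
Label them by $\tau(i,j)$, by its east colour, and by its north colour. Let each of $T_{klt},H_{klc},V_{klc}$ be the join of those monomials of its product that are junk or have the indicated label. These joins are nonempty because of $*$, and (2) holds.

Each left side in (3) is a join of monomials of degree $2n$, so it suffices to show that $g$ is not among them. In the first line, a factorization of $g$ must be
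$$(p_iq_j)\cdot p_{i+1}\cdot\frac{g}{p_ip_{i+1}q_j}.$$
This forces $t=\tau(i,j)$ and $c=\operatorname{east}(t)$. In the second line, a factorization forces $t=\tau(i+1,j)$ and $c=\operatorname{east}(\tau(i,j))=\operatorname{west}(t)$. The vertical lines are symmetric.

Thus all premises hold. The conclusion fails, since $g\le G$ and $g\not\le z$.

*From a substitution to a tiling.* Now let the variables denote arbitrary formulas that satisfy (1)–(3), with $G\not\le z$. Take the minimal sequent $s=C[S]$ of Section 4, where $S\Rightarrow G$ and $C[z]$ are provable. Then $S$ has type $G$. By cut, $S\Rightarrow z$ is unprovable.

We use the following observation. Suppose $S$ is partitioned into parts proving formulas whose product is equivalent to $G$. Then any union of these parts has as a type the product of the corresponding formulas. By (1), every product $A_kA_{k+1}E_kB_lB_{l+1}F_l$ is equivalent to $G$.

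By Lemma 6(b), we can write $S=S^1S^2$ with
$$S^1=\alpha_0\alpha_1\eta_0,\qquad S^2=\beta_0\beta_1\phi_0,$$
where the six parts prove $A_0,A_1,E_0,B_0,B_1,F_0$.

Suppose $S^1=\alpha_i\alpha_{i+1}\eta_i$, with parts proving $A_i,A_{i+1},E_i$. Then $\alpha_i\eta_i$ has type $A_iE_i=A_iE_{i+1}$. Lemma 6(b) splits it as $\alpha_{i+2}\eta_{i+1}$, with parts proving $A_{i+2},E_{i+1}$. Continue in this way, and do the same in $S^2$. For all $i,j\in\mathbb N$ we obtain
$$S=\alpha_i\alpha_{i+1}\eta_i\,\beta_j\beta_{j+1}\phi_j.$$

By (2) and Lemma 6(a), the multiset $\alpha_i\beta_j$ proves some $T_{ijt}$. Let $\tau(i,j)$ be the first such $t$ in a fixed ordering. Likewise, $\eta_i\beta_{j+1}\phi_j$ proves some $H_{ijc}$. Since $S\Rightarrow z$ is unprovable, the first two lines of (3) give
$$\operatorname{east}(\tau(i,j))=c=\operatorname{west}(\tau(i+1,j)).$$
Vertical edges match in the same way, so $\tau$ tiles $\mathbb N^2$.

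The tile $\tau(i,j)$ depends only on $(i\bmod2,\alpha_i)$ and $(j\bmod2,\beta_j)$. These take finitely many values, because $S$ is finite. Hence two columns of $\tau$ coincide, and so do two rows. The rectangle between them tiles a torus. ∎

## 6. FL$_w$

Without exchange, we lay out a computation along a word.

A *triangle system* consists of a finite set of tiles, each *live* or *dead*, a live tile $t_0$, and a set $R$ of triples of tiles. In each triple of $R$, the last two tiles must be both live or both dead. A *solution* is a map $\tau$ from $\{(i,j)\in\mathbb N^2:i+j\le d\}$ to tiles, for some $d\ge1$, such that:

- $\tau(0,0)=t_0$;
- $\tau(i,j)$ is live exactly when $i+j<d$;
- $(\tau(i,j),\tau(i+1,j),\tau(i,j+1))\in R$ when $i+j<d$.

**Lemma 8.** Solvability of triangle systems is $\Sigma^0_1$-hard.

*Proof.* Write the computation of a Turing machine on blank tape as an array $\theta$ on $\mathbb N^2$, repeating a halting configuration forever. Antidiagonal $2r$ lists tape squares $-r,\dots,r$ at time $r$, with the state attached to the scanned square. Antidiagonal $2r+1$ lists the adjacent pairs among squares $-r-1,\dots,r+1$ at time $r$. Put $\theta=\#$ outside $\mathbb N^2$. Then on $\mathbb N^2$ we have
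$$\theta(i,j)=f(\theta(i-1,j),\theta(i,j-1))$$
for a finite function $f$ computable from the machine.

A tile consists of a west input, a south input and a live/dead flag. Its symbol is $f$ of its inputs. Omit dead tiles whose symbol contains a nonhalting state. Let $t_0=(\#,\#,\text{live})$. Put $(t,t',t'')\in R$ when the following conditions hold:

- the west input of $t'$ and the south input of $t''$ equal the symbol of $t$;
- a south input $\#$ passes from $t$ to $t'$, and a west input $\#$ passes from $t$ to $t''$;
- $t'$ and $t''$ have the same flag.

The symbols of any solution agree with $\theta$, by induction on $i+j$. Every antidiagonal contains the state. So a solution exists exactly when the machine halts. ∎

Given a triangle system, use variables $h,w,Y,Y',Z,Z_b,Z_e$, and $x_t$ for each tile $t$. The conclusion is $h\le Z$. The premises are
$$h=\bigvee_tx_t,\qquad hw=wh,\qquad hh\le Z,\tag{4}$$
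$$Z=(h\backslash Y')\wedge Z_b,\qquad Zh\le Y',\qquad x_t\le Z_b\quad(t\ne t_0),\tag{5}$$
$$Z=(Y/(hwh))\wedge Z_e,\qquad x_t\le Z_e\quad(t\text{ live}),\tag{6}$$
$$hZwh\le Y,\qquad hhwZ\le Y,\tag{7}$$
$$x_tx_{t'}wx_{t''}\le Y\qquad(t\text{ live},\ (t,t',t'')\notin R).\tag{8}$$

**Proposition 9.** This rule is not admissible in FL$_w$ if and only if the triangle system has a solution.

*Proof. From a solution to a substitution.* Let $\tau$ have size $d$. Put $n=d+2$ and $N=n^2$. Give position $i+nj$ the tile $\tau(i,j)$ when $i+j\le d$. Give every other position below $N$ a dead tile.

Apply Lemma 5 with $g=p_0\cdots p_{N-1}$ and $\Sigma=\{p_0,\dots,p_{N-1},*\}$. Let $x_t$ be the join of $*$ and the $p_k$ at positions carrying $t$. Put $h=\bigvee\Sigma$ and $w=h^{n-2}$. Using intervals of integers, put
$$\begin{gathered}
Z=\delta_1([0,N-1]),\qquad Z_b=\delta_1(\{0\}),\qquad Z_e=\delta_1([N-n,N-1]),\\
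Y'=\delta_2([0,N-2]),\qquad Y=\delta_{n+1}([0,N-n-1]).
\end{gathered}$$

The two equations in (4) are clear. From any word of length $N+1$, deleting either the first or the last letter gives a word other than $g$. So $h^{N+1}\le z_g$, which gives $hh\le Z$.

By Lemma 5, we have $h\backslash Y'=\delta_1([1,N-1])$ and $Y/h^n=\delta_1([0,N-n-1])$. This gives the equations in (5) and (6). Each of $Y'/h$, $h\backslash Y/h^{n-1}$ and $h^n\backslash Y$ has the form $\delta_1(K)$, and so lies above $Z$. This gives $Zh\le Y'$ and (7).

The remaining premises follow from the criterion in Lemma 5. Position $0$ carries $t_0$. Every live position $k$ satisfies $k<N-n$, and the tiles at $k,k+1,k+n$ form a triple in $R$.

The conclusion fails, since $h\le Z$ would imply $g\le h^N\le z_g$.

*From a substitution to a solution.* Let arbitrary formulas satisfy (4)–(8), with $h\not\le Z$. Take the minimal sequent $s$ of Section 4 for $G=h$. Call a segment $S$ of $s=C[S]$ a *cell* if $S\Rightarrow h$ and $C[Z]$ are provable. Cells exist, and each has type $h$ and cotype $Z$.

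Cells are nonempty, since $1\le h$ would give $h\le hh\le Z$. By Lemma 6(a), we can assign to each cell $S$ a tile $t$ such that $S\Rightarrow x_t$ is provable. Lemma 6(e) gives:

$(\dagger)$ Two segments with a common type and the same left endpoint coincide.

The leftmost cell $S$ carries $t_0$. Suppose it does not. Then it cannot have cotype $Z_b$, since (5) and cut would prove $s$. By Lemma 6(c,d), we have $s=C_1[S_1S]$ with $S_1\Rightarrow h$ and $C_1[Y']$ provable. Since $Zh\le Y'$, the segment $S_1$ is a cell further to the left, a contradiction.

Now let $S$ be any cell carrying a live tile. By (6), it cannot have cotype $Z_e$. Lemma 6 therefore gives
$$s=C_1[S\,S'\,U\,S''],$$
where $C_1[Y]$ is provable, the segments $S',U,S''$ have types $h,w,h$, and $US''$ has type $wh$. These segments are unique by $(\dagger)$. By (7), both $S'$ and $S''$ are cells. By (8), the tiles of $S,S',S''$ form a triple in $R$. Write $\mathsf eS=S'$ and $\mathsf nS=S''$.

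Suppose $S'$ and $S''$ are also live. We claim that $\mathsf{ne}S=\mathsf{en}S$. The segment $US''$ has type $wh=hw$, so it splits as $S_2U_2$ with types $h,w$. By $(\dagger)$, these are the first two segments following $S'$ in its own decomposition. Hence $\mathsf nS'$ starts at the right endpoint of $S''$. So does $\mathsf eS''$, and $(\dagger)$ proves the claim.

Let $S_{00}$ be the leftmost cell. As long as the current antidiagonal is live, define the next one by
$$S_{i+1,j}=\mathsf eS_{ij},\qquad S_{i,j+1}=\mathsf nS_{ij}.$$
The claim makes this consistent. By the condition on $R$, each antidiagonal is entirely live or entirely dead. The cells $S_{i0}$ move strictly to the right in a finite sequent, so a dead antidiagonal is reached. The assigned tiles form a solution. ∎

## 7. FL$_{ec}$

Contraction invalidates the descent argument, but it provides a deduction theorem [9]:
$$T,\chi\vdash\psi\iff T\vdash(\chi\wedge1)\to\psi.$$
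We use it to merge finitely many instances of a formula by selecting the first one that fails. This device comes from [21], and Pawlowski [18] combines it with a word problem. Here neither Boolean negation nor a least element is available, so we confine the unknown between two bounds.

**Lemma 10.** Work in FL$_{ec}$. Let $b\le s_i\le t$ for $1\le i\le n$, where $n\ge1$, and put $f=t\to b$. If $A(s_1),\dots,A(s_n)\vdash f$, then $A(s)\vdash f$ for a single formula $s$.

*Proof.* Put $P_i=A(s_i)\wedge1$ and $N_i=(P_i\to f)\wedge1$, and let
$$s=b\vee\bigvee_iP_1\cdots P_{i-1}N_i\,s_i.$$
Suppose $A(s)\nvdash f$. Take a theory $T$ containing $A(s)$ that is maximal among those omitting $f$. Some $P_i$ is not in $T$; choose the least such $i$. Maximality and the deduction theorem give $P_i\to f\in T$.

In the Lindenbaum algebra of $T$, we have $P_j=1$ for $j<i$, as well as $P_i\le f$ and $N_i=1$. So the $i$th joinand equals $s_i$. For $j<i$, the coefficient of $s_j$ is at most $N_j\le f$. For $j>i$, it is at most $P_i\le f$. All joinands with $j\ne i$ are therefore at most $ft\le b$.

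Thus $s=s_i$ in this algebra, and $A(s_i)\in T$. This is a contradiction. ∎

Fix a finitely presented group $H$ with $\Sigma^0_1$-complete word problem [3]. Present it as a semigroup, by finitely many relations $r=r'$ between nonempty words. Let $e$ be its identity.

### A model with definable generators

Take a letter $p$, and letters $v,v'$ for each $v\in H$. List the following sets of commutative words as $X_0,\dots,X_{k-1}$:
$$X_0=\varnothing,\qquad X_1=H,\qquad X_2=H',\qquad X_3=\{e\},$$
followed by $X_{i(g)}=\{v\,(vg)':v\in H\}$ for each generator $g$ and for $g=e$. Put
$$m_i=2i+1,\qquad n_i=2k+i+1,\qquad d_i=n_i-m_i=2k-i.$$

Give the free commutative monoid on these letters the least multiplication-compatible preorder such that
$$\ell\le\ell\ell\quad\text{for each letter }\ell,\qquad\qquad u\,p^{m_i}\le p^{n_i}\quad\text{for }u\in X_i.$$
Its downsets form a DFL$_{ec}$-algebra $\mathbf D$, in which we interpret $0$ as ${\downarrow}p$. The unit contains only the empty word, so $X\wedge1$ is always $1$ or $\varnothing$.

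Let $a_i$ be the variable-free formula $0^{m_i}\to0^{n_i}$. We claim that in $\mathbf D$,
$$a_i=X_i\cup\{p^r:0\le r\le d_i\}.\tag{9}$$
The inclusion $\supseteq$ is clear. Conversely, consider a rewriting chain from $wp^{m_i}$ up to $p^{n_i}$. The number of copies of $p$ never decreases, and its total increase is at most $d_i\le2k$. A step using $X_j$ adds $d_j>k$ copies, so there is at most one such step.

If there is none, then $w=p^r$ with $r\le d_i$. If there is one, then $d_j\le d_i$ and $n_j\le n_i$, which forces $j=i$. In that case $w$ contains no $p$, and this step removes all other letters. Words in $X_i$ have no repeated letter, so $w\in X_i$. This proves (9).

Define formulas
$$b=a_0,\qquad t=b\vee a_1,\qquad t'=b\vee a_2,\qquad c=b\vee(a_3\wedge t),$$
$$E_g=a_{i(g)}\vee b(t\vee t'),\qquad
\varphi_g(x)=b\vee\Bigl(t\wedge\bigl((t'\wedge(x\to E_g))\to E_e\bigr)\Bigr).$$
In $\mathbf D$, we have $b=\{p^r:r\le2k\}$, $t=b\cup H$, $t'=b\cup H'$ and $c=b\cup\{e\}$.

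A word without $p$ lies only below words with the same set of letters. Hence, for $u,v\in H$, the word $uv'$ belongs to $E_g$ exactly when $v=ug$. For $S\subseteq H$ this gives
$$t'\wedge((b\cup S)\to E_g)=b\cup\{v':v=ug\text{ for all }u\in S\}.$$
Repeating the calculation with $E_e$ yields
$$\varphi_g(b\cup S)=\begin{cases}b\cup Sg&\text{if }|S|\le1,\\ t&\text{otherwise.}\end{cases}\tag{10}$$

### The reduction

For a word $u=g_1\cdots g_r$, let $\Phi_u=\varphi_{g_r}\circ\dots\circ\varphi_{g_1}$. Put $\hat x=b\vee(x\wedge t)$ and $f=t\to b$. Given nonempty words $u,v$, define
$$A(x)=\bigwedge_{r=r'}\bigl(\Phi_r(\hat x)\leftrightarrow\Phi_{r'}(\hat x)\bigr)\ \wedge\ \Bigl(\bigl((\Phi_u(c)\to\Phi_v(c))\wedge1\bigr)\to f\Bigr),$$
where the first meet ranges over the defining relations. Let $\psi(x)=(A(x)\wedge1)\to f$.

**Proposition 11.** If FL$_{ec}\subseteq L\subseteq$ DFL$_{ec}$, then $\psi$ is unifiable in $L$ if and only if $u=v$ in $H$.

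*Proof.* Suppose $u\ne v$ in $H$, and give $x$ any value in $\mathbf D$. By (10), both sides of each defining relation have the same value. Also $\Phi_u(c)\not\le\Phi_v(c)$, so the antecedent of the last conjunct is empty. Thus $A(x)\wedge1=1$, and $\psi(x)=f\not\ge1$. No instance of $\psi$ is a theorem of $L$.

Suppose $u=v$ in $H$, and fix a derivation. For each step from $w_1rw_2$ to $w_1r'w_2$, take the instance $A(\Phi_{w_1}(c))$. Its argument provably lies between $b$ and $t$, so this instance derives
$$\Phi_{w_1rw_2}(c)\leftrightarrow\Phi_{w_1r'w_2}(c).$$
These finitely many instances derive $\Phi_u(c)\to\Phi_v(c)$. Together with $A(c)$, they derive $f$. By Lemma 10 and the deduction theorem, some $\psi(s)$ is a theorem of FL$_{ec}$. ∎

## 8. Unification in FL and FL$_e$

We encode inclusions between finite sets of words, as Baader and Narendran [1] do for description logic.

It is $\Sigma^0_1$-hard whether the run of a two-counter machine visits only finitely many configurations. Indeed, add a step counter to a given machine and apply Minsky's simulation by two counters [16].

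Put $a=0\backslash0^3$ and $b=0\backslash0^4$. For a machine as in Section 3, consider the inequalities
$$1\le x_{q_0},\qquad x_A\le1\vee x_Ab,\qquad x_B\le1\vee ax_B,$$
together with one inequality for each nonhalting state $q$:

| Instruction | First counter | Second counter |
|---|---|---|
| increment | $ax_q\le x_r\vee a0$ | $x_qb\le x_r\vee0b$ |
| test | $x_q\le0\vee ax_r\vee(x_s\wedge x_A)$ | $x_q\le0\vee x_rb\vee(x_s\wedge x_B)$ |

**Proposition 12.** If FL $\subseteq L\subseteq$ FL$_e$, this system is unifiable in $L$ if and only if the run visits finitely many configurations.

*Proof.* Suppose both counters stay at most $n$. Let $x_q$ be the join of $0$ and the words $a^ib^j$ for which $(q,i,j)$ is visited. Put $x_A=\bigvee_{j\le n}b^j$ and $x_B=\bigvee_{i\le n}a^i$. All inequalities hold in FL, joinand by joinand.

Conversely, for any formula $X$, let $[X]$ be the set of pairs $(i,j)$ such that $i$ copies of $a$ and $j$ copies of $b$ prove $X$ in FL$_e$. This map is monotone, and $[X\wedge Y]=[X]\cap[Y]$.

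The two-element Boolean algebra shows that $[0]=\varnothing$. A left rule on $a$ or $b$ would need a minor premise witnessing $[0]\ne\varnothing$. Cut elimination therefore gives
$$[X\vee Y]=[X]\cup[Y],\qquad[XY]=[X]+[Y].$$

Now evaluate in the ordered group $\mathbb Z$, interpreting the constant $0$ as the integer $1$. Then $a$ and $b$ have values $2$ and $3$. So $2i+3j$ is bounded on each $[X]$, and every $[X]$ is finite. Interpreting the constant $0$ also as $-1$ gives
$$[1]=\{(0,0)\},\qquad[a]=\{(1,0)\},\qquad[b]=\{(0,1)\}.$$

Let the variables denote their images under a unifier. The inequalities for $x_A$ and $x_B$ give $[x_A]\subseteq\{0\}\times\mathbb N$ and $[x_B]\subseteq\mathbb N\times\{0\}$. Induction along the run then gives $(i,j)\in[x_q]$ for every visited configuration $(q,i,j)$. So only finitely many configurations are visited. ∎

## 9. Proofs of the main statements

Theoremhood is decidable in the seven logics of Theorem 1. This follows from cut elimination in the contraction-free cases, and from [13] for FL$_{ec}$. Enumerating substitutions shows that admissibility is $\Pi^0_1$ and unifiability is $\Sigma^0_1$.

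Theorem 2 now follows from Propositions 11 and 12.

A formula $\psi$ is not unifiable exactly when the rule from $\psi$ to a fresh variable is admissible. So Theorem 2 gives $\Pi^0_1$-hardness of admissibility for FL, FL$_e$ and FL$_{ec}$. Propositions 7 and 9 give it for FL$_{ew}$, MALL, affine MALL and FL$_w$. Propositions 4 and 11 give undecidability on the two intervals. This proves Theorem 1.

Corollary 3(1) follows from Theorem 1 together with [5] and [20]. For (2), a recursively enumerable basis would make admissibility recursively enumerable. For (3), admissibility is validity in the free algebra on countably many generators. The rules and refuting substitutions of Sections 3, 5 and 6 do not use $0$, and the logics are conservative over their $0$-free fragments. Those reductions therefore apply to the four varieties of residuated lattices. ∎
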